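# Which metric spaces are Kobayashi quotients?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the metric spaces obtained from complex manifolds by identifying points at Kobayashi pseudodistance zero. A complete metric space arises in this way if and only if it is a length space of finite packing dimension. If this dimension is smaller than $2n-2$, the space comes from a pseudoconvex Runge domain in $\mathbb C^n$, and the bound $2n-2$ cannot be raised.

## 0. Introduction

The Kobayashi pseudodistance $k_X$ of a complex manifold $X$ may vanish on pairs of different points. Identifying such points gives a metric space $X/\mathcal R$, which we call, as in [BKLV], the *Kobayashi quotient* of $X$. Kobayashi asked in [Ko 2] whether it always carries a complex structure.

The answer is negative. Pflug and Zwonek, who also point to earlier examples, showed in [PZ] that the quotient of an elementary Reinhardt domain of irrational type is a half-line. Quotients of homogeneous manifolds were studied in [Gi] and [W], and those of certain compact manifolds in [BKLV]. As far as we know, no description of the spaces that can occur has been available.

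We give such a description, up to isometry. Nothing of the complex structure has to survive in the quotient: a complete space is subject only to the conditions that its metric be inner and its dimension finite. Every connected Riemannian manifold is the Kobayashi quotient of a pseudoconvex domain, and so are the Sierpiński carpet and the Heisenberg group with their geodesic metrics. We also find the least possible dimension of the manifold, except when the dimension of the quotient is an even integer.

Shortening the Kobayashi distance by adding thin neighborhoods of analytic discs is a classical way of building counterexamples (see [Ko 1], [JP]). Here we need exact control from below as well. We obtain it by constructing the quotient map together with the domain, and by making this map constant along each curve used to identify points.

## 1. Definitions, notations and main results

Let $E$ be the unit disc and $p(\lambda_1,\lambda_2):=\tanh^{-1}\left|\frac{\lambda_1-\lambda_2}{1-\bar\lambda_1\lambda_2}\right|$. Complex manifolds are connected and second countable.

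The *Kobayashi pseudodistance* $k_X$ is the largest pseudodistance on $X$ such that
$$k_X(\varphi(\lambda_1),\varphi(\lambda_2))\le p(\lambda_1,\lambda_2),\qquad \varphi\in\mathcal O(E,X),\ \lambda_1,\lambda_2\in E .$$
It is locally Lipschitz in coordinates, and it is the integrated form of the Kobayashi–Royden pseudometric $\kappa_X$ (see [R], [JP]). For a disconnected open set $U\subset\mathbb C^n$ we put $k_U=\infty$ on pairs of points from different components.

We write $x\,\mathcal R\,y$ if $k_X(x,y)=0$. Thus a metric space $(M,d)$ is isometric to $X/\mathcal R$ exactly when there is a surjection $\Pi:X\to M$ with
$$k_X(x,y)=d(\Pi(x),\Pi(y)),\qquad x,y\in X. \tag{1}$$

A nonempty metric space is a *length space* if any two of its points are joined by paths of length arbitrarily close to their distance. For $Q\subset M$ let $N(Q,\varepsilon)$ be the least number of balls of radius $\varepsilon$ covering $Q$. The *upper box dimension* and the *packing dimension* are
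$$\overline{\dim}_BQ:=\limsup_{\varepsilon\to0}\frac{\log N(Q,\varepsilon)}{\log(1/\varepsilon)},\qquad
\dim_PM:=\inf\Big\{\sup_j\overline{\dim}_BQ_j:\ M=\bigcup_{j=1}^\infty Q_j\Big\}.$$
We say that $M$ is *covered by $N$-cubes* if it is the union of the images of countably many Lipschitz maps $[0,1]^N\to M$. In this case $\dim_PM\le N$, and $M$ is also covered by $N'$-cubes for every $N'\ge N$.

Our starting point is the following example.

**Theorem 1** (see [PZ]). *Let $n\ge2$, let $\alpha\in(0,\infty)^n$ be not proportional to an integer vector, and let $D_\alpha:=\{z\in\mathbb C^n:|z_1|^{\alpha_1}\cdots|z_n|^{\alpha_n}<1\}$. Then*
$$k_{D_\alpha}(w,z)=p(\Pi(w),\Pi(z)),\qquad \Pi(z):=\big(|z_1|^{\alpha_1}\cdots|z_n|^{\alpha_n}\big)^{1/\min_j\alpha_j}.$$
*In particular, $D_\alpha/\mathcal R$ is isometric to a half-line.*

Our first result says that the half-line may be replaced by almost any length space.

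**Theorem 2.** *Let $n\ge2$ and let $(M,d)$ be a length space covered by $(2n-2)$-cubes. Then there are a pseudoconvex Runge domain $D\subset\mathbb C^n$ and a surjection $\Pi:D\to M$ such that*
$$k_D(x,y)=d(\Pi(x),\Pi(y)),\qquad x,y\in D.$$

The second result explains the number $2n-2$. Fix a Hermitian metric on $X$. Let $X_h$ be the open set of points having a neighborhood on which $\kappa_X(a;v)\ge c\|v\|$ for some $c>0$.

**Theorem 3.** *Let $X$ be a complex manifold of dimension $n$, and let $\Pi:X\to M:=X/\mathcal R$ be the quotient map. Then $M_h:=\Pi(X_h)$ is open, the map $\Pi:X_h\to M_h$ is a locally bi-Lipschitz homeomorphism, and*
$$\dim_P(M\setminus M_h)\le 2n-2 .$$
*Consequently, either $\dim_PM=2n$ or $\dim_PM\le2n-2$.*

We now state the characterization.

**Theorem 4.** *For a metric space $M$ the following conditions are equivalent:*

(a) *$M$ is isometric to the Kobayashi quotient of a complex manifold;*

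(b) *$M$ is isometric to the Kobayashi quotient of a pseudoconvex Runge domain in some $\mathbb C^n$;*

(c) *$M$ is a length space covered by $N$-cubes for some $N$.*

*If $M$ is complete, they are also equivalent to*

(d) *$M$ is a length space and $\dim_PM<\infty$,*

*and in (b) one may then take any $n$ with $2n-2>\dim_PM$.*

## 2. Auxiliary results

We use two standard facts on polynomial convexity (see [St]). A polynomially convex compact set has a basis of polynomially convex compact neighborhoods. The union of two polynomially convex compact sets lying in disjoint closed balls is polynomially convex.

We also need a theorem of Forstnerič and Ritter, in the case of maps defined on $\mathbb C$.

**Theorem 5** ([FR], Theorem 15). *Let $n\ge2$, and let $K\subset\mathbb C^n$ and $S\subset\mathbb C$ be polynomially convex compact sets. Let $\psi_0$ be a $\mathbb C^n$-valued map, holomorphic near $S$, with $\psi_0(\partial S)\cap K=\emptyset$. Then $\psi_0$ can be approximated uniformly on $S$ by proper holomorphic maps $\psi:\mathbb C\to\mathbb C^n$ with $\psi(\mathbb C\setminus S)\cap K=\emptyset$.*

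The next lemma is well known.

**Lemma 6.** *Let $K\subset\mathbb C^n$ be compact and polynomially convex, let $A\subset\mathbb C^n$ be a closed analytic set, and let $C\subset A$ be compact. Then the polynomial hull of $K\cup C$ lies in $K\cup A$.*

*Proof.* Let $a\notin K\cup A$. Take an entire function $f$ with $f|_A=0$ and $f(a)=1$, and a polynomial $g$ with $g(a)=1>\max_K|g|$. For large $N$ the function $fg^N$ equals $1$ at $a$ and has modulus less than $1$ on $K\cup C$. ∎

For the rest of this section fix $n\ge2$ and a length space $(M,d)$. Let $P:\mathbb C^n\to\mathbb C^{n-1}$ be the projection forgetting the last coordinate.

A map $u:U\to M$, where $U\subset\mathbb C^n$ is open, is called *horizontal* if each $a\in U$ has a neighborhood in which, for some constant $C$,
$$d(u(b),u(c))\le C\|Pb-Pc\| .$$
Let $\sigma_u(a)$ be the infimum of the constants $C$ that occur for some neighborhood of $a$. The function $\sigma_u$ is finite and upper semicontinuous. A horizontal map is constant on every connected subset of $U$ lying in a fiber of $P$.

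A pair $(K,u)$ is called *admissible* if $K\subset\mathbb C^n$ is compact and polynomially convex, $u$ is horizontal in a neighborhood of $K$, and
$$\sigma_u(\varphi(0))\,\|P\varphi'(0)\|<1\quad\text{for all }\varphi\in\mathcal O(E,\mathbb C^n)\text{ with }\varphi(E)\subset K. \tag{2}$$
A pair $(L,v)$ *extends* $(K,u)$ if $K\subset L$ and $v=u$ near $K$.

Finally, a *$\delta$-move* is a map $\rho:\mathbb C^n\to\mathbb C^n$ of the form $\rho(a)=(r(Pa),a_n)$, where $r$ is $(1+\delta)$-Lipschitz and $\|r(z)-z\|\le\delta$ for all $z\in\mathbb C^{n-1}$. If $u$ is horizontal, then so is $u\circ\rho$, and
$$\sigma_{u\circ\rho}\le(1+\delta)\,\sigma_u\circ\rho . \tag{3}$$

**Lemma 7.** *If $(K,u)$ is admissible and $\varphi:E\to K$ is holomorphic, then*
$$d\big(u(\varphi(\lambda_1)),u(\varphi(\lambda_2))\big)\le p(\lambda_1,\lambda_2),\qquad\lambda_1,\lambda_2\in E.$$

*Proof.* Composing $\varphi$ with automorphisms of $E$, we get from (2)
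$$\sigma_u(\varphi(\lambda))\,\|P\varphi'(\lambda)\|<\frac1{1-|\lambda|^2},\qquad\lambda\in E.$$
The map $u\circ\varphi$ is locally Lipschitz, and the left-hand side bounds its pointwise Lipschitz constant at $\lambda$. It remains to integrate along the hyperbolic segment from $\lambda_1$ to $\lambda_2$. ∎

**Lemma 8.** *Let $(K,u)$ be admissible. Then*

(a) *there is a compact neighborhood $K^+$ of $K$ such that $(K^+,u)$ is admissible;*

(b) *there is $\delta>0$ such that $(K,u\circ\rho)$ is admissible for every $\delta$-move $\rho$.*

*Proof.* Let $K_\delta$ be the closed $\delta$-neighborhood of $K$. We claim that for small $\delta>0$
$$(1+\delta)\,\sigma_u(b)\,\|P\varphi'(0)\|<1$$
whenever $\varphi:E\to K_\delta$ is holomorphic and $\|b-\varphi(0)\|\le\delta$.

Otherwise there are $\delta_\nu\to0$ and $\varphi_\nu$, $b_\nu$ for which the inequality fails. By Montel's theorem we may assume that $\varphi_\nu$ converges to a holomorphic map $\varphi:E\to K$. Then $b_\nu\to\varphi(0)$, and upper semicontinuity gives $\sigma_u(\varphi(0))\|P\varphi'(0)\|\ge1$. This contradicts (2).

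For (a), take a polynomially convex compact neighborhood $K^+\subset K_\delta$. Part (b) follows from the claim and (3). ∎

The domain in Theorem 2 will be built by two operations. The first adds a new piece far from the set already constructed. Let $\mathbb B$ be the closed unit ball of $\mathbb C^{n-1}$.

**Lemma 9.** *Let $(K,u)$ be admissible, where $K$ may be empty.*

(a) *If $f:\mathbb B\to M$ has Lipschitz constant less than $1$, then $(K,u)$ has an admissible extension $(L,v)$ with $f(\mathbb B)\subset v(L)$.*

(b) *If $\mu,\nu\in M$ and $\varepsilon>0$, then there are an admissible extension $(L,v)$ and points $a,b\in\operatorname{int}L$ such that*
$$v(a)=\mu,\qquad v(b)=\nu,\qquad k_{\operatorname{int}L}(a,b)<d(\mu,\nu)+\varepsilon .$$

*Proof.* It suffices to treat $K=\emptyset$. Indeed, we may translate the resulting pair far from $K$ and take the union. The union is polynomially convex, and a disc contained in it lies in one of the two parts.

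(a) Extend $f$ to $\mathbb C^{n-1}$ by means of the nearest point retraction onto $\mathbb B$. Put $L:=\mathbb B\times\{0\}$ and $v:=f\circ P$. Then $\sigma_v<1$, and $\|P\varphi'(0)\|\le1$ for every disc $\varphi$ in $L$. So (2) holds.

(b) Choose a $1$-Lipschitz path $\gamma:[0,\ell]\to M$ from $\mu$ to $\nu$ and $\theta\in(0,1)$ such that $\ell/\theta<d(\mu,\nu)+\varepsilon$. Put $L_0:=\bar E\times\{0\}^{n-1}$ and
$$v(z):=\begin{cases}\gamma\big(\min\{\theta\,p(0,z_1),\ell\}\big),&|z_1|<1,\\ \gamma(\ell),&|z_1|\ge1.\end{cases}$$
The map $v$ is horizontal and is constant near $\{|z_1|\ge1\}$. Moreover, $\sigma_v(z)\le\theta/(1-|z_1|^2)$ for $|z_1|<1$. By the Schwarz–Pick lemma $(L_0,v)$ is admissible. Take $L:=L_0^+$ from Lemma 8(a), $a:=0$ and $b:=(\tanh(\ell/\theta),0,\dots,0)$. ∎

The second operation brings together two points with the same image.

**Lemma 10.** *Let $(K,u)$ be admissible, and let $x,y\in\operatorname{int}K$ satisfy $u(x)=u(y)$. Let $F\subset\mathbb C^n$ be a finite set containing $x$ and $y$, and let $\varepsilon>0$. Then there are an $\varepsilon$-move $\rho$ fixing each point of $F$ and an admissible extension $(L,v)$ of $(K,u\circ\rho)$ such that $v$ is constant near $x$ and*
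$$k_{\operatorname{int}L}(x,y)<\varepsilon .$$

*Proof.* Let $U\supset K$ be the open set on which $u$ is defined, and put $\mu:=u(x)=u(y)$.

*Step 1: two vertical discs.* The slice $\{t\in\mathbb C:(Px,t)\in K\}$ is polynomially convex. Hence it has arbitrarily small neighborhoods that are finite disjoint unions of closed Jordan domains. So there is a closed Jordan domain $\Delta_x$, containing $x_n$ in its interior, such that
$$\{Px\}\times\Delta_x\subset U,\qquad(\{Px\}\times\partial\Delta_x)\cap K=\emptyset .$$
Choose $\Delta_y$ in the same way. Since $u$ is horizontal, it equals $\mu$ on $\{Px\}\times\Delta_x$ and on $\{Py\}\times\Delta_y$, and also on slightly larger vertical discs.

*Step 2: making the map constant near these discs.* Take $\eta\in(0,1/2)$ so small that the closed balls of radius $\eta$ about the points of $P(F)$ are disjoint. Let $\chi:[0,\eta]\to[0,\eta]$ vanish on $[0,\eta^2]$ and be affine on $[\eta^2,\eta]$, with $\chi(\eta)=\eta$. In the ball about $z_0\in P(F)$ put
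$$r(z):=z_0+\chi(\|z-z_0\|)\frac{z-z_0}{\|z-z_0\|},\qquad r(z_0):=z_0 ,$$
and put $r(z):=z$ outside these balls. Then $\rho(a):=(r(Pa),a_n)$ is a $2\eta$-move fixing each point of $F$.

For small $\eta$ it is an $\varepsilon$-move, and $(K,u\circ\rho)$ is admissible by Lemma 8(b). Since $r$ is constant near $Px$ and near $Py$, the map $u\circ\rho$ is defined and equal to $\mu$ on an open set $V$ containing both vertical discs.

*Step 3: a curve close to both discs.* Choose $T>0$ so large that $\Delta_x$ and $\Delta_y+T$ are disjoint, and let $S$ be their union. Define
$$\psi_0(\lambda):=(Px,\lambda)\ \text{ near }\Delta_x,\qquad \psi_0(\lambda):=(Py,\lambda-T)\ \text{ near }\Delta_y+T .$$
Theorem 5 gives a proper holomorphic map $\psi:\mathbb C\to\mathbb C^n$ with $\psi(\mathbb C\setminus S)\cap K=\emptyset$. We take it so close to $\psi_0$ on $S$ that $\psi(S)\subset V$ and
$$k_{\operatorname{int}K}(x,\psi(x_n))<\varepsilon/3,\qquad k_{\operatorname{int}K}(y,\psi(y_n+T))<\varepsilon/3 . \tag{4}$$
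By Remmert's theorem $A:=\psi(\mathbb C)$ is a closed analytic set, and $A\cap K\subset V$.

The closed sets $K\setminus V$ and $A\setminus V$ are disjoint. Choose disjoint open neighborhoods $W_1$ and $W_2$ of them, with $W_1\subset\rho^{-1}(U)$. Put
$$v:=u\circ\rho\ \text{ on }W_1\cup V,\qquad v:=\mu\ \text{ on }W_2\cup V .$$
The two definitions agree on the overlap, which is $V$. Thus $v$ is horizontal near $K\cup A$, equal to $u\circ\rho$ near $K$, and constant near $A$ and near $x$.

*Step 4: admissibility.* Choose $R>\max\{|x_n|,|y_n+T|\}$ so large that
$$p\big(x_n/R,(y_n+T)/R\big)<\varepsilon/3 . \tag{5}$$
Let $L_0$ be the polynomial hull of $K\cup\psi(R\bar E)$. By Lemma 6, $L_0\subset K\cup A$.

Let $\varphi:E\to L_0$ be holomorphic. If $\varphi(E)\subset K$, then (2) holds for $v$ by Step 2. Otherwise $\varphi$ maps the nonempty open set $E\setminus\varphi^{-1}(K)$ into $A$. By the identity theorem $\varphi(E)\subset A$, and then $\sigma_v(\varphi(0))=0$. So $(L_0,v)$ is admissible.

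Take $L:=L_0^+$ from Lemma 8(a). The disc $\lambda\mapsto\psi(R\lambda)$ lies in $\operatorname{int}L$, so (4) and (5) give $k_{\operatorname{int}L}(x,y)<\varepsilon$. ∎

## 3. The construction – Proof of Theorem 2

Identify $\mathbb R^{2n-2}$ with $\mathbb C^{n-1}$. Extend the given Lipschitz maps from the cube by the nearest point retraction, cover the cube by small balls, and rescale. This gives maps $f_j:\mathbb B\to M$, $j\ge1$, with Lipschitz constants less than $1$, whose images cover $M$.

Let $(x_j,y_j)_{j\ge1}$ be a sequence in which each pair of points of $(\mathbb Q+i\mathbb Q)^n$ occurs infinitely many times.

**The induction.** We construct admissible pairs $(K_j,u_j)$, compact sets $K_j^-\subset\operatorname{int}K_j$, numbers $\varepsilon_j>0$ and $\varepsilon_j$-moves $\rho_j$ with the following properties:

(i) $f_j(\mathbb B)\subset u_j(K_j^-)$;

(ii) $\varepsilon_1\le1/2$, $\varepsilon_{j+1}\le\varepsilon_j/2$, and the closed $4\varepsilon_j$-neighborhood of $K_j^-$ lies in $K_j$;

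(iii) $K_j\subset K_{j+1}^-$, and $u_{j+1}=u_j\circ\rho_j$ on $K_j$;

(iv) if $x_j,y_j\in\operatorname{int}K_j$, then $u_{j+1}$ is constant near $x_j$ and
$$k_{\operatorname{int}K_{j+1}}(x_j,y_j)\le d(u_j(x_j),u_j(y_j))+\varepsilon_j .$$

Lemma 9(a), applied to the empty set and $f_1$, gives $(K_1^-,u_1)$, and Lemma 8(a) gives $K_1$. Suppose that $K_j^-$, $K_j$ and $u_j$ are defined, and choose $\varepsilon_j$ as in (ii).

If $x_j$ or $y_j$ is not in $\operatorname{int}K_j$, put $(L_3,v_3):=(K_j,u_j)$ and $\rho_j:=\mathrm{id}$. Otherwise proceed in three steps, each with a tolerance $\varepsilon\le\varepsilon_j/3$.

1. Apply Lemma 9(b) with $\mu=u_j(x_j)$ and $\nu=u_j(y_j)$. This gives an extension $(L_1,v_1)$ and points $a,b$. Put $F:=\{x_j,y_j,a,b\}$.
2. Apply Lemma 10 to $(L_1,v_1)$, the points $x_j,a$ and the set $F$. This gives a move $\rho'$ and a pair $(L_2,v_2)$. We have $v_2=u_j\circ\rho'$ on a neighborhood $O$ of $K_j$. Since $\rho'$ fixes the points of $F$, we still have $v_2(y_j)=v_2(b)$.
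3. Apply Lemma 10 to $(L_2,v_2)$, the points $y_j,b$ and the set $F$. This gives a move $\rho''$ and a pair $(L_3,v_3)$. We take the tolerance so small that $\rho''(K_j)\subset O$.

Then $\rho_j:=\rho'\circ\rho''$ is an $\varepsilon_j$-move, and $v_3=u_j\circ\rho_j$ on $K_j$. The map $v_3$ is constant near $x_j$, because $v_2$ is and $\rho''(x_j)=x_j$. The triangle inequality along $x_j,a,b,y_j$ gives
$$k_{\operatorname{int}L_3}(x_j,y_j)\le d(u_j(x_j),u_j(y_j))+\varepsilon_j .$$

In both cases apply Lemma 9(a) to $(L_3,v_3)$ and $f_{j+1}$ to get $(K_{j+1}^-,u_{j+1})$. Then take $K_{j+1}$ from Lemma 8(a). This completes the induction.

**The domain.** Put
$$D:=\bigcup_jK_j=\bigcup_j\operatorname{int}K_j .$$
By (iv), any two points of $D$ with rational coordinates lie in the same component, so $D$ is a domain. Each compact subset of $D$ lies in some $K_j$, so its polynomial hull is a compact subset of $D$. Hence $D$ is pseudoconvex and Runge.

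**The map $\Pi$.** For $l\ge j$ put $\tau_{j,l}:=\rho_j\circ\dots\circ\rho_{l-1}$, where $\tau_{j,j}:=\mathrm{id}$. These maps have Lipschitz constants at most $\prod_i(1+\varepsilon_i)\le e$, and on $\mathbb C^n$
$$\|\tau_{j,l}-\mathrm{id}\|\le2\varepsilon_j,\qquad\|\tau_{j,l+1}-\tau_{j,l}\|\le e\,\varepsilon_l .$$
So, as $l\to\infty$, they converge uniformly to a continuous map $\tau_j$ with $\|\tau_j-\mathrm{id}\|\le2\varepsilon_j$.

Let $G_j$ be the closed $2\varepsilon_j$-neighborhood of $K_j^-$. If $a\in G_j$ and $j\le i\le l$, then $\tau_{i,l}(a)\in K_j$ by (ii). Repeated use of (iii) therefore gives $u_l=u_j\circ\tau_{j,l}$ on $G_j$. The sets $G_j$ cover $D$. Hence $\Pi:=\lim_lu_l$ exists on $D$, is continuous, and satisfies
$$\Pi=u_j\circ\tau_j\quad\text{on }G_j . \tag{6}$$
In particular $\Pi$ takes values in $M$, even if $M$ is not complete.

Let $b\in K_j^-$. The continuous map $a\mapsto b+a-\tau_j(a)$ sends the closed ball with center $b$ and radius $2\varepsilon_j$ into itself. By Brouwer's theorem this ball contains a point $a$ with $\tau_j(a)=b$. Then $\Pi(a)=u_j(b)$ by (6). It follows from (i) that $\Pi$ is onto.

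**The lower estimate.** Let $\varphi\in\mathcal O(E,D)$ and $0<t<1$. For large $l$ we have $\varphi(t\bar E)\subset K_l$, so Lemma 7 gives
$$d\big(u_l(\varphi(t\lambda_1)),u_l(\varphi(t\lambda_2))\big)\le p(\lambda_1,\lambda_2),\qquad \lambda_1,\lambda_2\in E .$$
Letting $l\to\infty$ and then $t\to1$, we get
$$d\big(\Pi(\varphi(\lambda_1)),\Pi(\varphi(\lambda_2))\big)\le p(\lambda_1,\lambda_2).$$
By the maximality of $k_D$ we conclude that $d(\Pi(x),\Pi(y))\le k_D(x,y)$ for all $x,y\in D$.

**The upper estimate.** Let $x,y\in D$ have rational coordinates. By (iv), for infinitely many $j$,
$$k_D(x,y)\le k_{\operatorname{int}K_{j+1}}(x,y)\le d(u_j(x),u_j(y))+\varepsilon_j .$$
Thus $k_D(x,y)\le d(\Pi(x),\Pi(y))$. Both sides are continuous, so the inequality holds on $D\times D$. ∎

**Remark 11.** The map $\Pi$ is locally constant on a dense open subset of $D$. Indeed, let $x_j,y_j\in\operatorname{int}K_j$. As above, there is a point $a$ with $\|a-x_j\|\le2\varepsilon_{j+1}$ and $\tau_{j+1}(a)=x_j$. It is an interior point of $G_{j+1}$, so $\Pi$ is constant near $a$ by (iv) and (6). Such points $a$ are dense in $D$.

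## 4. The dimension of the quotient – Proof of Theorem 3

The fibers of $\Pi$ through points outside $X_h$ behave like complex curves, in that they have a projection of positive area. This is related to the pseudoconcavity of degeneracy sets found by Adachi and Suzuki [AS]. We give a direct proof based on two known results.

- The Hartogs–Rosenthal theorem (see [St]): if a compact set $Y\subset\mathbb C$ has area zero, then every continuous function on $Y$ is a uniform limit of rational functions with poles off $Y$.
- Sibony's theorem [S]: if a complex manifold $W$ carries a bounded plurisubharmonic function that is smooth and strictly plurisubharmonic near $x$, then $x\in W_h$.

By a *coordinate ball* $B\subset X$ we mean the open unit ball of a chart whose image contains the closed unit ball. Its coordinates are denoted by $z_1,\dots,z_n$.

**Lemma 12.** *Let $B\subset X$ be a coordinate ball, let $x\in B\setminus X_h$, and put $Y:=\Pi^{-1}(\Pi(x))\cap\bar B$. Then at least one of the compact sets $z_i(Y)\subset\mathbb C$ has positive area.*

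*Proof.* Suppose that all of them have area zero. Translate the coordinates so that $x=0$, and choose $r>0$ with $\{\|z\|\le r\}\subset B$. There are rational functions $h_i$, with poles off $z_i(Y)$, such that $\big|h_i(t)-|t|^2\big|<r^2/(10n)$ on $z_i(Y)$. Put
$$q(z):=\|z\|^2-2\sum_{i=1}^n\operatorname{Re}h_i(z_i).$$
On some open neighborhood $W_0$ of $Y$ the function $q$ is smooth and strictly plurisubharmonic, and
$$\big|q(z)+\|z\|^2\big|<r^2/5 .$$

Let $C:=\{\|z\|^2\le\frac34r^2\}$. Then $q(x)>-r^2/2$, while $q<-r^2/2$ on $W_0\setminus C$. Hence the formula
$$v:=\begin{cases}\max\{q,-r^2/2\}&\text{on }W_0\cap\{\|z\|<r\},\\ -r^2/2&\text{on }X\setminus C\end{cases}$$
defines a bounded plurisubharmonic function on the union $W$ of these two open sets. It equals $q$ near $x$. By Sibony's theorem, applied to the component of $W$ containing $x$, there is $c>0$ such that $\kappa_W(a;\xi)\ge c\|\xi\|$ for $a$ near $x$.

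The set $X\setminus W=C\setminus W_0$ is compact and does not meet $\Pi^{-1}(\Pi(x))$. So there is $\eta>0$ such that $k_X(x,\cdot)\ge2\eta$ on it. Put $t:=\tanh\eta$. If $\varphi\in\mathcal O(E,X)$ and $k_X(x,\varphi(0))<\eta$, then $\varphi(tE)\subset W$. Therefore $\kappa_X(a;\xi)\ge tc\|\xi\|$ for $a$ near $x$. This means that $x\in X_h$, a contradiction. ∎

*Proof of Theorem 3.* Let $x\in X_h$. Choose a coordinate ball $B$ centered at $x$ on which $\kappa_X\ge c\|\cdot\|$, and a smaller concentric ball $B'$. Recall that $k_X$ is the integrated form of $\kappa_X$. It follows that $k_X$ is comparable to the Euclidean distance on $B'$, and that $k_X(x,\cdot)$ has a positive lower bound outside $B'$.

So $\Pi$ is bi-Lipschitz on $B'$, the fiber through $x$ is $\{x\}$, and $\Pi(B')$ is a neighborhood of $\Pi(x)$. This proves the assertions about $M_h$.

Now cover $X$ by countably many coordinate balls. For such a ball $B$, for $1\le i\le n$ and for $l\in\mathbb N$, put
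$$Q_{B,i,l}:=\big\{\mu\in M:\ \operatorname{area}\,z_i\big(\Pi^{-1}(\mu)\cap\bar B\big)\ge1/l\big\}.$$
By Lemma 12 these sets cover $M\setminus M_h$. It suffices to show that each of them has upper box dimension at most $2n-2$.

Let $\Lambda>0$ be a Lipschitz constant of $\Pi$ on $\bar B$, and let $0<\varepsilon\le1$. Suppose that $\mu_1,\dots,\mu_N\in Q_{B,i,l}$ have mutual distances at least $\Lambda\varepsilon$.

A maximal $\varepsilon$-separated subset of a planar set of area at least $1/l$ has at least $1/(\pi l\varepsilon^2)$ points. Hence each set $\Pi^{-1}(\mu_j)\cap\bar B$ contains that many $\varepsilon$-separated points. Points of $\bar B$ from two different fibers $\Pi^{-1}(\mu_j)$ are at least $\varepsilon$ apart as well. An $\varepsilon$-separated subset of $\bar B$ has at most $(3/\varepsilon)^{2n}$ points, so
$$N\le\pi l\,3^{2n}\,\varepsilon^{-(2n-2)} .$$
This is the required bound.

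Finally, if $X_h\ne\emptyset$, then $\dim_PM_h=2n$ and so $\dim_PM=2n$. If $X_h=\emptyset$, then $\dim_PM\le2n-2$. ∎

## 5. The characterization – Proof of Theorem 4

It remains to pass from packing dimension to cubes. We use two results from metric geometry.

- A theorem of Balka and Keleti [BK]: if $A$ and $B$ are compact metric spaces and the Hausdorff dimension of $A$ exceeds $\overline{\dim}_BB$, then some compact subset of $A$ admits a Lipschitz map onto $B$.
- A Lipschitz map from a subset of a metric space into a complete $\mathbb R$-tree has a Lipschitz extension to the whole space (see [AP], [Ki]).

The idea of mapping a cube onto a length space through a tree is known; compare [HT].

**Lemma 13.** *Let $M$ be a complete length space, let $N\in\mathbb N$, and let $Q\subset M$ be a nonempty set with $\overline{\dim}_BQ<N$. Then $Q$ lies in the image of a Lipschitz map $[0,1]^N\to M$.*

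*Proof.* After rescaling the metric we may assume that $\operatorname{diam}Q\le1$. Fix $s$ with $\overline{\dim}_BQ<s<N$. Choose finite sets $Q_j\subset Q$, $j\ge0$, such that $Q_0$ is a single point, each point of $Q$ is within $2^{-j}$ of $Q_j$, and $\#Q_j\le C2^{js}$.

Let $T$ be the metric tree whose vertices of level $j$ are the points of $Q_j$, constructed as follows. Each vertex of level $j+1$ is joined, by an edge of length $2^{1-j}$, to one vertex of level $j$ lying within $2^{-j}$ of it in $M$.

Since $M$ is a length space, we can map the edges onto paths in $M$ and obtain a $1$-Lipschitz map $\Phi:T\to M$ that sends each vertex to the corresponding point. Since $M$ is complete, $\Phi$ extends to the completion $\bar T=T\cup\partial T$, where $\partial T$ is the set of infinite branches. The space $\bar T$ is a complete $\mathbb R$-tree.

The set $\partial T$ is compact, and the branches through a given vertex of level $j$ form a set of diameter at most $8\cdot2^{-j}$. Hence $\overline{\dim}_B\partial T\le s$.

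Moreover, $Q\subset\Phi(\partial T)$. Indeed, let $\mu\in Q$, and take $\mu_j\in Q_j$ within $2^{-j}$ of $\mu$. For $i\le j$, the ancestor of $\mu_j$ at level $i$ is within $3\cdot2^{-i}$ of $\mu$. As the levels are finite, a diagonal argument gives an infinite branch whose vertices converge to $\mu$ in $M$.

By the theorem of Balka and Keleti there is a Lipschitz map from a subset of $[0,1]^N$ onto $\partial T$. Extend it to a Lipschitz map $[0,1]^N\to\bar T$ and compose with $\Phi$. ∎

*Proof of Theorem 4.* The implication (b)⇒(a) is trivial, and (c)⇒(b) is Theorem 2.

Assume (a), and let $\Pi:X\to M$ satisfy (1), with $\dim X=n$. Since $\Pi$ is locally Lipschitz and onto, $M$ is covered by $2n$-cubes. A chain of analytic discs in $X$ yields a path in $M$ whose length is at most the length of the chain. So $M$ is a length space, and (c) holds.

Clearly (c)⇒(d). Finally, let $M$ be a complete length space with $\dim_PM<2n-2$. Then $n\ge2$, and $M$ is a countable union of sets of upper box dimension less than $2n-2$. By Lemma 13 it is covered by $(2n-2)$-cubes, and Theorem 2 gives a domain in $\mathbb C^n$. ∎

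## 6. Some applications

Theorems 3 and 4 together determine the dimension needed to realize a given space.

**Corollary 14.** *Let $M$ be a complete length space whose packing dimension is not an even integer. Then $M$ is the Kobayashi quotient of an $n$-dimensional complex manifold if and only if $\dim_PM<2n-2$. In that case the manifold can be chosen to be a pseudoconvex Runge domain in $\mathbb C^n$.*

For example, the Sierpiński carpet with its geodesic metric is the quotient of a domain in $\mathbb C^2$. The Menger sponge with its geodesic metric is the quotient of a domain in $\mathbb C^3$, and of no complex surface.

A connected Riemannian manifold of dimension $N$, complete or not, is a length space covered by $N$-cubes, and its packing dimension is $N$. So Theorems 2 and 3 give the following.

**Corollary 15.** *Let $M$ be a connected Riemannian manifold of dimension $N$, and let $n\ge2$. If $N\le2n-2$, then $M$ is isometric to the Kobayashi quotient of a pseudoconvex Runge domain in $\mathbb C^n$. If $N=2n-1$ or $N>2n$, then $M$ is not isometric to the quotient of any $n$-dimensional complex manifold.*

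Thus the answer to Kobayashi's question stays negative when the quotient is a compact smooth manifold of even dimension: $\mathbb{RP}^2$ comes from a domain in $\mathbb C^2$, and $S^4$ from a domain in $\mathbb C^3$. The quotient of a domain in $\mathbb C^2$ may also be the round Riemann sphere, which is complex but not hyperbolic.

After passing to completions, the restriction on the dimension disappears.

**Corollary 16.** *A complete metric space is the completion of the Kobayashi quotient of a pseudoconvex domain in $\mathbb C^2$ if and only if it is a separable length space.*

*Proof.* Necessity is clear, because the completion of a separable length space is again one.

Conversely, let $S_0$ be a countable dense subset of a complete length space $M$. Suppose that a countable set $S_j$ is given. For all $\mu,\nu\in S_j$ and $l\in\mathbb N$, choose a $1$-Lipschitz path $[0,\ell]\to M$ from $\mu$ to $\nu$ with $\ell<d(\mu,\nu)+1/l$. Let $S_{j+1}$ consist of $S_j$ and the values of these paths at rational parameters.

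Let $M_0$ be the union of all the chosen paths. It is dense in $M$ and covered by $1$-cubes. Each of its points is joined inside $M_0$ to a point of $\bigcup_jS_j$ by an arbitrarily short path. Hence $M_0$ is a length space in the metric of $M$, and Theorem 2 applies with $n=2$. ∎

In particular, every separable Banach space is the completion of the Kobayashi quotient of a pseudoconvex domain in $\mathbb C^2$.

Finally, by Remark 11 the derivative of $k_D$ vanishes on a dense open set in all our examples, although the quotient may be large. A bounded holomorphic function is constant on the fibers of $\Pi$, hence on an open set, hence on $D$. So the Carathéodory pseudodistance of these domains is identically zero.

## 7. Open problems

Theorem 4 is a complete answer when the dimension of the manifold is free. In fixed dimension a borderline case remains. If $X$ is $n$-dimensional and $X_h=\emptyset$, must $X/\mathcal R$ be covered by $(2n-2)$-cubes? A positive answer would make Theorem 2 an exact description of the quotients of such manifolds.

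Our construction says nothing about compact manifolds, or about the homogeneous manifolds considered in [Gi] and [W]. Nor does it produce balanced domains, so it leaves open the question from [PZ] on the general form of $k_D(0,\cdot)$ for a balanced pseudoconvex domain $D$. It would be interesting to know which length spaces occur as quotients in these three classes.

## References

[AP] N. Aronszajn, P. Panitchpakdi, *Extension of uniformly continuous transformations and hyperconvex metric spaces*, Pacific J. Math. 6 (1956).

[AS] Y. Adachi, M. Suzuki, *Degeneracy points of the Kobayashi pseudodistances on complex manifolds*, Proc. Sympos. Pure Math. 52, Part 2 (1991).

[BK] R. Balka, T. Keleti, *Lipschitz images and dimensions*, Adv. Math. 446 (2024); arXiv:2308.02639.

[BKLV] F. Bogomolov, L. Kamenova, S. Lu, M. Verbitsky, *On the Kobayashi pseudometric, complex automorphisms and hyperkähler manifolds*, arXiv:1601.04333.

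[FR] F. Forstnerič, T. Ritter, *Oka properties of ball complements*, Math. Z. 277 (2014); arXiv:1303.2239.

[Gi] B. Gilligan, *On the Kobayashi pseudometric reduction of homogeneous spaces*, Canad. Math. Bull. 31 (1988).

[HT] P. Hajłasz, J. T. Tyson, *Sobolev Peano cubes*, Michigan Math. J. 56 (2008).

[JP] M. Jarnicki, P. Pflug, *Invariant Distances and Metrics in Complex Analysis*, 2nd ed., de Gruyter, 2013.

[Ki] W. A. Kirk, *Hyperconvexity of $\mathbb R$-trees*, Fund. Math. 156 (1998).

[Ko 1] S. Kobayashi, *Hyperbolic Manifolds and Holomorphic Mappings*, Marcel Dekker, 1970.

[Ko 2] S. Kobayashi, *Intrinsic distances, measures and geometric function theory*, Bull. Amer. Math. Soc. 82 (1976).

[PZ] P. Pflug, W. Zwonek, *Effective formulas for invariant functions – case of elementary Reinhardt domains*, Ann. Polon. Math. 69 (1998).

[R] H. L. Royden, *Remarks on the Kobayashi metric*, Lecture Notes in Math. 185, Springer, 1971.

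[S] N. Sibony, *A class of hyperbolic manifolds*, in: Recent Developments in Several Complex Variables, Ann. of Math. Stud. 100, 1981.

[St] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.

[W] J. Winkelmann, *The Kobayashi-pseudodistance on homogeneous manifolds*, Manuscripta Math. 68 (1990), 117–134.
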